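# Global classical solutions for a 3D nematic liquid crystal model with stretching terms: axisymmetric flows of rod-like molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional flow of a nematic liquid crystal whose director $d$ is transported, rotated and stretched by the velocity $u$. Cavaterra and Rocca proved that this system has global weak solutions, but classical solutions are known to be global only for large viscosity or special data. We remove every size restriction for axisymmetric flows without swirl and with azimuthal director, in a pipe with no-slip walls, when the shape parameter satisfies $9/16\le\alpha\le1$. The data and the physical constants are arbitrary, and every finite energy weak solution with this symmetry that satisfies the energy inequality is smooth for positive times. The existence theorem holds for arbitrary Leslie coefficients, even when there is no energy law. The reason is that the stretching term, which destroys the usual maximum principle, produces in this class a new one that is subcritical.

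**AMS (MOS) subject classification:** 35B50, 35B65, 35Q35, 76A15, 76D03.

## 1. Introduction

We consider the system

$$\operatorname{div}u=0,\tag{1.1}$$

$$\partial_tu+u\cdot\nabla u+\nabla p=\operatorname{div}\mathbb T+f,\tag{1.2}$$

$$\partial_td+u\cdot\nabla d-\alpha(\nabla u)d+(1-\alpha)(\nabla u)^Td=\gamma\mathbf h,\tag{1.3}$$

where

$$\mathbf h=\Delta d-\nabla_dW(d),\qquad \mathbb T=2\mu A-\lambda\nabla d\odot\nabla d+\mathbb L,\qquad A=\tfrac12(\nabla u+\nabla u^T),$$

$$\mathbb L=-\alpha\lambda\,\mathbf h\otimes d+(1-\alpha)\lambda\,d\otimes\mathbf h .\tag{1.4}$$

The unknowns are the velocity $u$, the pressure $p$ and the director $d$. The force $f$ is given, and $\mu,\lambda,\gamma$ are positive constants. The potential $W$ favours unit vectors, the standard example being

$$W(d)=\tfrac1{4\varepsilon^2}(|d|^2-1)^2.\tag{1.5}$$

The number $\alpha\in[0,1]$ describes the shape of the molecules. For Jeffery's spheroids [7] of aspect ratio $e$ one has

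$$\xi:=2\alpha-1=\frac{e^2-1}{e^2+1}.$$

Our conventions are $(\nabla u)_{ij}=\partial_ju_i$, $(\operatorname{div}\mathbb T)_i=\partial_jT_{ij}$, $(v\otimes w)_{ij}=v_iw_j$ and $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$.

Lin and Liu [12, 13] analysed models without stretching, in which $|d|$ obeys a maximum principle. Coutand and Shkoller [3] included stretching and proved local well-posedness for a system that has no energy law. The stress (1.4), which restores that law, is due to Sun and Liu [17] and to Wu, Xu and Liu [20]. In three dimensions they obtained global classical solutions for large viscosity or near a minimizer of the energy. The obstacle is the lack of a bound for $d$ in $L^\infty$.

Cavaterra and Rocca [1] showed that this obstacle does not prevent the existence of weak solutions. Later work gave weak solutions and a blow-up criterion for general Leslie stresses [2], weak-strong uniqueness [5] and partial regularity [4]. Axisymmetric solutions were studied in [6, 8] for the model with $|d|=1$ and no stretching. To our knowledge, no large-data global regularity theorem with arbitrary viscosity is available for genuinely three-dimensional solutions of (1.1)–(1.4).

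Some structural assumption is needed for such a theorem. When $d\equiv0$ the system reduces to the Navier–Stokes equations, for which blow-up under a smooth force has recently been obtained [15, 11]. We assume the symmetry under which Ladyzhenskaya [9] and Ukhovskii and Yudovich [19] proved regularity for those equations, and we take the director azimuthal, $d=a\,e_\theta$. This describes a concentric texture flowing in a capillary, with a disclination along the axis.

The paper makes two main points.

The first is that the stretching term helps. If $r$ is the distance from the axis, then $r^{-\xi}a$ satisfies a maximum principle, whatever the velocity. The natural scaling of the system leaves $|d|$ invariant. For $\xi>0$ the bound $|d|\le Mr^\xi$ is therefore subcritical on the axis, which is the only place where the problem is not two-dimensional. For $\alpha=1$ this is the bound on $B_\theta/r$ that Lei [10] used in magnetohydrodynamics.

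The second concerns the elastic force. In [10] the maximum principle controls the force directly. Here the force contains $\Delta d\cdot\nabla d$, and an additional estimate is needed. We couple the classical estimate for the vorticity divided by $r$ with an estimate for $r^{\xi-1}\Delta d$. The two close through pointwise interpolation inequalities in the style of [14], provided $\xi\ge1/8$. This covers all spheroids of aspect ratio $e\ge1.14$, including the case $\alpha=1$ of [17].

We do not settle regularity without symmetry, nor the range $\alpha<9/16$. Remark 2.1 shows that the case $\alpha=0$ of our symmetric problem already contains a problem of magnetohydrodynamics that we believe is open.

**Plan of the paper.** Section 2 describes the symmetric model and the boundary conditions. Section 3 states the results. Section 4 proves the a priori bounds, and Section 5 constructs the solutions and treats the weak ones.

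## 2. Mathematical model

The material fills the periodic pipe $\Omega=\{x_1^2+x_2^2<1\}\times\mathbb T^1$, with wall $\Gamma$. We use cylindrical coordinates $(r,\theta,z)$. We impose

$$u=0\quad\text{on }\Gamma,\tag{2.1}$$

together with either strong anchoring or the Neumann condition:

$$d=e_\theta\quad\text{on }\Gamma,\qquad\text{or}\qquad\partial_nd=0\quad\text{on }\Gamma.\tag{2.2}$$

In place of (1.4) we allow any stress of the form

$$\mathbb L=\beta_1\mathbf h\otimes d+\beta_2\,d\otimes\mathbf h+\beta_3\,Ad\otimes d+\beta_4\,d\otimes Ad+\beta_5(d\cdot Ad)\,d\otimes d,\tag{2.3}$$

with real constants $\beta_i$. By (1.3), the co-rotational derivative of $d$ equals $\xi Ad+\gamma\mathbf h$. Hence (2.3) includes the general Leslie stress of [2, 13]. The model of [3] corresponds to $\alpha=1$ and $\mathbb L=0$.

We call a pair $(u,d)$ *symmetric* if

$$u=u_r(r,z)e_r+u_z(r,z)e_z,\qquad d=a(r,z)e_\theta .$$

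For such a pair we write

$$q=\frac{u_r}r,\qquad b=\frac ar,\qquad\omega=\partial_zu_r-\partial_ru_z,\qquad\zeta=\frac\omega r .$$

These scalars are smooth on $\overline\Omega$, except for $\omega$ itself on the axis, whenever $u$ and $d$ are. Direct computation gives

$$|\nabla d|^2=|\nabla a|^2+\frac{a^2}{r^2},\qquad|q|+r|\nabla q|\le3|\nabla u|.\tag{2.4}$$

The first identity holds for every axisymmetric azimuthal field. In particular it applies to $\Delta d$, so that

$$|d|\le r|\nabla d|,\qquad|\Delta d|\le r|\nabla\Delta d|.\tag{2.5}$$

Let $W(d)=G(|d|^2)$. Then $\mathbf h=h\,e_\theta$, with $h=(\Delta-r^{-2})a-2G'(a^2)a$. Since $(\nabla u)e_\theta=(\nabla u)^Te_\theta=q\,e_\theta$, we find

$$\mathbb L=\sigma\,e_\theta\otimes e_\theta,\qquad\sigma=a\big(c_1h+(c_2+c_3a^2)aq\big),$$

where $c_1=\beta_1+\beta_2$, $c_2=\beta_3+\beta_4$ and $c_3=\beta_5$. Moreover $\operatorname{div}\mathbb L=-\sigma e_r/r$, and $\operatorname{div}(\nabla d\odot\nabla d)$ equals $h\nabla a$ up to a gradient. After redefining the pressure, (1.2)–(1.3) become

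$$\partial_tu+u\cdot\nabla u+\nabla p=\mu\Delta u+F+f,\qquad F=-\lambda h\nabla a-\frac\sigma re_r,\tag{2.6}$$

$$\partial_td+u\cdot\nabla d-\xi qd=\gamma\mathbf h .\tag{2.7}$$

**Remark 2.1.** Take the stress (1.4), $\alpha=0$ and $W=0$. The function $\psi=ra$ solves
$$\partial_t\psi+u\cdot\nabla\psi=\gamma\big(\Delta-\tfrac2r\partial_r\big)\psi,$$
and $F=-\lambda h\nabla\psi/r=\lambda(\operatorname{curl}B)\times B$ with $B=\operatorname{curl}d$. Thus $(u,B)$ solves the viscous resistive MHD equations with a poloidal magnetic field. We know of no large-data regularity theorem for that system.

## 3. Main results

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $\|\cdot\|_p$ for that of $L^p(\Omega)$. Integrals without limits are taken over $\Omega$.

### 3.1 Strong and weak formulation

Let $X$ be the set of symmetric pairs $(u,d)\in H^1_0\times H^2$ that satisfy (1.1) and (2.2). A *strong solution* on $[0,T]$ satisfies the equations almost everywhere, the boundary conditions, and

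$$u\in C([0,T];H^1_0)\cap L^2(0,T;H^2)\cap H^1(0,T;L^2),$$

$$d\in C([0,T];H^2)\cap L^2(0,T;H^3)\cap H^1(0,T;H^1).$$

Weak solutions will be considered for (1.4) and (1.5). As in [1], a *weak solution* is a pair, weakly continuous in $L^2\times H^1$, such that for every $T$

$$u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0),$$

$$d\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\cap H^1(0,T;L^{3/2}).$$

It satisfies (1.1), (1.3) and (2.2) almost everywhere, and

$$\langle\partial_tu,\varphi\rangle+\int(\mathbb T-u\otimes u):\nabla\varphi=\int f\cdot\varphi\tag{3.1}$$

for all solenoidal $\varphi\in W^{1,3}_0$. We set

$$\mathcal E=\tfrac12\|u\|^2+\lambda\int\big(\tfrac12|\nabla d|^2+W(d)\big).$$

We also require of a weak solution that, for $s=0$ and for almost every $s>0$, and for all $t\ge s$,

$$\mathcal E(t)+\int_s^t\big(\mu\|\nabla u\|^2+\lambda\gamma\|\mathbf h\|^2\big)\le\mathcal E(s)+\int_s^t\!\!\int f\cdot u .\tag{3.2}$$

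### 3.2 Main theorems

Our hypotheses are

$$\mu,\lambda,\gamma>0,\qquad\tfrac9{16}\le\alpha\le1,\tag{3.3}$$

$$W(d)=G(|d|^2),\quad G\in C^\infty([0,\infty)),\quad G\ge0,\quad G(1)=0,\quad G'\ge-c_0,\tag{3.4}$$

$$f\in C^\infty([0,\infty)\times\overline\Omega)\ \text{ is axisymmetric and }\ f\cdot e_\theta=0 .\tag{3.5}$$

Note that (3.3) gives $1/8\le\xi\le1$, and that (3.4) gives $G'(1)=0$.

**Theorem 3.1.** *Assume (3.3)–(3.5), and let $\mathbb L$ be given by (2.3) with arbitrary real coefficients. For every $(u_0,d_0)\in X$, problem (1.1)–(1.3), (2.1)–(2.2) has a unique symmetric strong solution with these initial data. It exists for all $t\ge0$ and is of class $C^\infty$ in $(0,\infty)\times\overline\Omega$.*

**Theorem 3.2.** *Assume (3.3) and (3.5), and let $\mathbb L$ and $W$ be given by (1.4) and (1.5).*

*(i) If $(u_0,d_0)\in X$, then every weak solution with these data, symmetric or not, coincides with the solution of Theorem 3.1.*

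*(ii) Let $(u_0,d_0)\in L^2\times H^1$ be symmetric, with $u_0$ solenoidal and tangent to $\Gamma$, and with $d_0=e_\theta$ on $\Gamma$ in the anchored case. Then a symmetric weak solution with these data exists. Every symmetric weak solution is of class $C^\infty$ in $(0,\infty)\times\overline\Omega$.*

## 4. A priori bounds

In this section $(u,d)$ is a symmetric solution, smooth in $[t_0,T)\times\overline\Omega$, with $T<\infty$. Constants may depend on $T$, on the coefficients, on $W$, on $f$ and on $(u,d)(t_0)$. They do not depend on $t\in[t_0,T)$. We shall prove

$$\sup_{t_0\le t<T}\big(\|u\|_{H^1}+\|d\|_{H^2}\big)\le C .\tag{4.1}$$

### 4.1 The maximum principle and the energy

**Lemma 4.1.** *There is a constant $M$ such that $|d|\le Mr^\xi$ in $[t_0,T)\times\Omega$.*

*Proof.* Let $\kappa=2\gamma c_0+1$ and $\phi=e^{-\kappa(t-t_0)}r^{-\xi}a$. Since $u\cdot\nabla r^{-\xi}=-\xi q\,r^{-\xi}$, the stretching term in (2.7) cancels, and

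$$\partial_t\phi+u\cdot\nabla\phi=\gamma\Big(\Delta\phi+\frac{2\xi}r\partial_r\phi-\frac{1-\xi^2}{r^2}\phi\Big)-\big(\kappa+2\gamma G'(a^2)\big)\phi .$$

The function $\phi$ is continuous, because $r^{-\xi}a=r^{1-\xi}b$. Suppose that its maximum over some $[t_0,t_1]\times\overline\Omega$ exceeds $\max\{1,\sup|\phi(t_0)|\}$. We examine where it is attained.

- At a point with $0<r<1$, the equation gives $\partial_t\phi<0$, which is impossible.
- On the axis, $\phi=0$ if $\xi<1$. If $\xi=1$, then $\phi$ is smooth and $r^{-1}\partial_r\phi=\partial_r^2\phi\le0$ at the maximum, so the previous argument applies.
- On $\Gamma$, we have $\phi\le1$ in the anchored case. In the Neumann case $\partial_r\phi=-\xi\phi<0$, which is impossible at a maximum.

The same argument applies to $-\phi$. ∎

From now on $d$ is bounded, and so are the derivatives of $W$ evaluated at $d$.

**Lemma 4.2.** *Set $N=1+\|\nabla u\|$. Then $\sup_t\|u\|\le C$ and $\int_{t_0}^TN^2\,dt\le C$.*

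*Proof.* Testing (2.6) by $u$ and (2.7) by $-\lambda\mathbf h$ gives

$$\frac{d\mathcal E}{dt}+\mu\|\nabla u\|^2+\lambda\gamma\|h\|^2=-\int(\sigma+\lambda\xi ah)q+\int f\cdot u .$$

The first integral on the right vanishes for the stress (1.4). In general it is at most $\lambda\gamma\|h\|^2+C\|aq\|^2$. Split $\Omega$ at $r=\delta$ and use Lemma 4.1 to obtain

$$\|aq\|^2\le M^2\delta^{2\xi}\|\nabla u\|^2+M^2\delta^{-2}\|u\|^2 .$$

For small $\delta$, Gronwall's lemma gives the result. ∎

### 4.2 Auxiliary inequalities

Fix a smooth cut-off $\chi(r)$ that equals $1$ for $r\le1/2$ and vanishes for $r\ge3/4$. Set $\varpi=r^{2\xi-2}\ge1$ and

$$Y_u=1+\|\nabla u\|^2+\|\chi\zeta\|^2,\qquad D_u=\|\zeta\|_{H^1}^2,$$

$$Y_d=\int\varpi|\Delta d|^2,\qquad D_d=\int\varpi|\nabla\Delta d|^2 .$$

The weight $\varpi$ is integrable, so these quantities are finite. Since $\omega=r\zeta$ and $|\zeta|\le|\nabla\operatorname{curl}u|$, we have

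$$N^2+\|\zeta\|^2\le CY_u,\qquad\|\omega\|_{H^1}^2\le CD_u,\qquad D_u\le C\big(\|\chi\nabla\zeta\|^2+\|u\|_{H^2}^2\big).\tag{4.2}$$

We regard $\Omega$ as a subset of a three-dimensional torus. For $0\le s<2$ the weight $r^{-s}$ belongs to the Muckenhoupt class $A_1$. Hence the Hardy–Littlewood maximal operator and the second-order Riesz transforms are bounded on $L^p(r^{-s}dx)$ for $1<p<\infty$ [16, Ch. V]. We define

$$\mathcal M=1+\big(\text{maximal function of }\mathbf 1_\Omega|\nabla^3d|\big).$$

**Lemma 4.3.** *Let $g\in H^1(\Omega)$ be an axisymmetric scalar, and let $\eta>0$, $0\le s<2$ and $1<p<\infty$. Then*

$$\int r\,g^4\le C\|g\|^2\|g\|_{H^1}^2,\tag{4.3}$$

$$\int r^{-3/2}g^2\le\eta\|g\|_{H^1}^2+C_\eta\|g\|^2,\tag{4.4}$$

$$\int r^{-s}|\nabla u|^p\le C\int r^{-s}|\omega|^p,\tag{4.5}$$

$$\int\varpi\mathcal M^2\le C(1+D_d).\tag{4.6}$$

*Proof.* For (4.3), integrate $\partial_r(g^2)$ from $r$ to a point $\rho_0\in[1/2,1]$, and average over $\rho_0$. Along the way the variable of integration $\rho$ satisfies $r\le2\rho$. This gives

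$$r\,g^2(r,z)\le P(z):=C\int_0^1\big(g^2+|g||\partial_\rho g|\big)\rho\,d\rho .$$

Integration in $z$ gives similarly

$$r\,g^2(r,z)\le Q(r):=C\int_{\mathbb T^1}\big(g^2+|g||\partial_zg|\big)r\,dz .$$

Therefore
$$\int rg^4=2\pi\iint(rg^2)^2\,dr\,dz\le2\pi\int P\,dz\int Q\,dr .$$
Each of the last two integrals is at most $C\|g\|\|g\|_{H^1}$.

For (4.4), note that $r^{-3/2}$ belongs to $L^{5/4}$ of the unit disc. On each cross-section, use Hölder's inequality and the compact embedding $H^1\subset L^{10}$.

For (4.5), extend $u$ by zero. The extension is Lipschitz and solenoidal, so $\nabla u$ is obtained from $\operatorname{curl}u=\omega e_\theta$ by second-order Riesz transforms.

For (4.6), it suffices to bound $\int\varpi|\nabla^3d|^2$. Elliptic regularity, Lemma 4.1 and (2.5) give $\|d\|_{H^3}^2\le C(1+D_d)$, which handles the region $r\ge1/2$. Next, $\nabla^3(\chi d)$ is obtained from $\nabla\Delta(\chi d)$ by second-order Riesz transforms. The difference $\nabla\Delta(\chi d)-\chi\nabla\Delta d$ is supported in $r\ge1/2$, where $\varpi$ is bounded, and its $L^2$ norm is at most $C\|d\|_{H^2}$. ∎

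The maximum principle enters the higher-order estimates through the next lemma.

**Lemma 4.4.** *For every $\eta>0$, the following hold pointwise in $\Omega$:*

$$|\nabla d|\,|\Delta d|\le Cr^\xi\mathcal M,\tag{4.7}$$

$$(1+|\nabla u|^2)|\nabla d|^2+|\nabla u||\nabla^2d|^2\le\eta\mathcal M^2+C_\eta\big(1+r^{2\xi}|\nabla u|^3+|\nabla u|^{3-\xi}\big).\tag{4.8}$$

*Proof.* Let $x\in\Omega$ and $0<\ell\le1$. Let $S$ be the intersection of $B_\ell(x)$ with the infinite cylinder that covers $\Omega$. This set is convex and contains a ball of radius comparable to $\ell$. For $j=1,2$, Sobolev's integral representation gives

$$|\nabla^jd(x)|\le C\ell^{-j}\sup_S|d|+C\int_S\frac{|\nabla^3d(y)|}{|x-y|^j}\,dy .$$

By Lemma 4.1 and a dyadic decomposition of the integral,

$$|\nabla^jd(x)|\le C\ell^{-j}(r+\ell)^\xi+C\ell^{3-j}\mathcal M(x).$$

*Case 1: $\mathcal M\ge r^{\xi-3}$.* Choose $\ell=(r^\xi/\mathcal M)^{1/3}$, which is at most $r$. Then

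$$|\nabla d|\le Cr^{2\xi/3}\mathcal M^{1/3},\qquad|\nabla^2d|\le Cr^{\xi/3}\mathcal M^{2/3}.$$

This gives (4.7). With $Z=r^{2\xi}|\nabla u|^3$, the left side of (4.8) is at most

$$C\big(\mathcal M^{2/3}+Z^{2/3}\mathcal M^{2/3}+Z^{1/3}\mathcal M^{4/3}\big).$$

Young's inequality gives (4.8).

*Case 2: $\mathcal M<r^{\xi-3}$.* Choose $\ell=\mathcal M^{-1/(3-\xi)}$, which lies in $(r,1]$. Then

$$|\nabla^jd|\le C\mathcal M^{(j-\xi)/(3-\xi)},\qquad j=1,2 .$$

In particular $|\nabla d|\le Cr^{\xi-1}$. By (2.5), $|\Delta d|\le Cr\mathcal M$, and (4.7) follows. With $Z=|\nabla u|^{3-\xi}$, the left side of (4.8) is at most

$$C\Big(\mathcal M^{2/3}+Z^{\frac2{3-\xi}}(\mathcal M^2)^{\frac{1-\xi}{3-\xi}}+Z^{\frac1{3-\xi}}(\mathcal M^2)^{\frac{2-\xi}{3-\xi}}\Big).$$

Young's inequality again gives (4.8). ∎

The nonlinear terms in the estimates below are

$$I=\int\varpi\Big[(1+|\nabla u|^2)|\nabla d|^2+|\nabla u||\nabla^2d|^2\Big],\qquad J=\int|u|^2|\nabla u|^2 .$$

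**Lemma 4.5.** *For every $\eta>0$,*

$$I+J\le\eta(D_u+D_d)+C_\eta N^2Y_u .\tag{4.9}$$

*Proof.* By (4.5), (4.3) and (4.2),

$$\int r^{-3/2}|\nabla u|^3\le C\int|\omega|\,r^{1/2}\zeta^2\le C\|\omega\|\Big(\int r\zeta^4\Big)^{1/2}\le CNY_u^{1/2}D_u^{1/2}.\tag{4.10}$$

Since $\xi\ge1/8$, we have

$$\varpi r^{2\xi}=r^{4\xi-2}\le r^{-3/2}.\tag{4.11}$$

Young's inequality gives

$$|\omega|^{3-\xi}=(r^{2\xi}|\omega|^3)^{1-\xi}(r^{2\xi}\zeta^2)^\xi\le r^{2\xi}\big(|\omega|^3+\zeta^2\big).$$

Using (4.5) with $s=2-2\xi$, and then (4.11), we deduce

$$\int\varpi\big(r^{2\xi}|\nabla u|^3+|\nabla u|^{3-\xi}\big)\le C\int r^{-3/2}\big(|\nabla u|^3+\zeta^2\big).$$

Now integrate (4.8) against $\varpi$, and apply (4.6), (4.10) and (4.4). This proves the bound for $I$.

For $J$, (4.3) and Lemma 4.2 give $\int r|u|^4\le CN^2$. Also, by (4.5), (4.3) and (4.2),

$$\int r^{-1}|\nabla u|^4\le C\int r\,\omega^2\zeta^2\le C\|\omega\|\|\omega\|_{H^1}\|\zeta\|\|\zeta\|_{H^1}\le CY_uD_u .$$

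The Cauchy–Schwarz inequality yields $J\le CNY_u^{1/2}D_u^{1/2}$. ∎

Inequality (4.11) is the only place where we need $\alpha\ge9/16$ rather than $\alpha>1/2$.

### 4.3 The estimate for the director

**Lemma 4.6.** *We have $\ \dfrac{d}{dt}Y_d+\gamma\xi D_d\le CI$.*

*Proof.* On $\Gamma$ we have $\Delta d\cdot\partial_n\partial_td=0$. This is clear in the Neumann case. In the anchored case, (2.7) gives $\mathbf h=0$ on $\Gamma$, and $\nabla_dW(e_\theta)=0$, so $\Delta d=0$ there.

Integrations by parts produce no term on the axis, because $\varpi\Delta d=O(r^{2\xi-1})$ and the cylinder of radius $r$ has area $O(r)$. Therefore

$$\frac12\frac d{dt}Y_d=-\int\nabla(\varpi\Delta d):\nabla\partial_td .$$

We insert
$$\partial_td=\gamma\Delta d-u\cdot\nabla d+R,\qquad R=\xi qd-\gamma\nabla_dW(d),$$
and treat the three terms in turn. By (2.5), $|\nabla(\varpi\Delta d)|\le3\varpi|\nabla\Delta d|$.

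*Diffusion.* Write $\Delta d=g\,e_\theta$. By (2.4), $2|g\,\partial_rg|/r\le|\nabla\Delta d|^2$. Hence

$$\int\nabla(\varpi\Delta d):\nabla\Delta d=\int\varpi\Big(|\nabla\Delta d|^2-2(1-\xi)\frac{g\,\partial_rg}r\Big)\ge\xi D_d .$$

*Transport.* Using $u=0$ on $\Gamma$, $\operatorname{div}u=0$ and $u\cdot\nabla\varpi=2(\xi-1)q\varpi$, we obtain

$$\begin{aligned}\int\partial_k(\varpi\Delta d)\cdot\partial_k(u\cdot\nabla d)={}&\int\partial_k(\varpi\Delta d)\cdot(\partial_ku\cdot\nabla d)\\&-\int\varpi\Delta d\cdot(\partial_ku\cdot\nabla\partial_kd)+(\xi-1)\int q\varpi|\Delta d|^2 .\end{aligned}$$

The right side is at most $C(D_dI)^{1/2}+CI$.

*Remainder.* By (2.4) and (2.5), $|\nabla R|\le C(1+|\nabla u|)|\nabla d|$. Its contribution is at most $C(D_dI)^{1/2}$.

Young's inequality completes the proof. ∎

### 4.4 The estimate for the velocity

**Lemma 4.7.** *There are constants $c,C_1>0$ such that*

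$$\frac d{dt}Y_u+cD_u\le C_1D_d+C(I+J+Y_u).$$

*Proof.* From (2.6) and (2.4),
$$|F|\le C|\nabla d|\big(|\Delta d|+|a|+|a||\nabla u|\big).$$
Lemma 4.1 and (4.7) then give

$$r^{-2}|F|^2\le C\varpi\big(\mathcal M^2+(1+|\nabla u|^2)|\nabla d|^2\big).$$

By (4.6),

$$\|F\|^2\le\|F/r\|^2\le C(1+D_d+I).\tag{4.12}$$

Test (2.6) by the Stokes operator applied to $u$. The $H^2$ regularity of the Stokes problem [18] gives

$$\frac d{dt}\|\nabla u\|^2+c\|u\|_{H^2}^2\le C\big(1+J+\|F\|^2\big).\tag{4.13}$$

Taking the curl of (2.6) and dividing by $r$, we get

$$\partial_t\zeta+u\cdot\nabla\zeta=\mu\Big(\Delta+\frac2r\partial_r\Big)\zeta+\frac{\partial_zF_r-\partial_rF_z}r+\frac{\partial_zf_r-\partial_rf_z}r .$$

The last term is bounded, by (3.5). We test this equation by $\chi^2\zeta$.

The first-order part of the diffusion contributes

$$2\pi\mu\iint\chi^2\partial_r(\zeta^2)\,dr\,dz\le-2\pi\mu\iint(\chi^2)'\zeta^2\,dr\,dz ,$$

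since the boundary term on the axis is nonpositive.

All terms that contain derivatives of $\chi$ and do not involve $F$ are supported in $r\ge1/2$, where $|\zeta|\le2|\omega|$. Their sum is at most
$$C\int(1+|u|)\omega^2\le C(Y_u+J).$$

Finally, $F_z=-\lambda h\,\partial_za$ vanishes on the axis. So the term containing $F$ equals

$$\int\frac1r\big(F_z\partial_r-F_r\partial_z\big)(\chi^2\zeta)\le\|F/r\|\,\|\nabla(\chi^2\zeta)\| .$$

Altogether,

$$\frac d{dt}\|\chi\zeta\|^2+\mu\|\chi\nabla\zeta\|^2\le C\big(Y_u+J+\|F/r\|^2\big).$$

Add this to (4.13), and use (4.12) and (4.2). ∎

We can now prove (4.1). Choose $K$ such that $K\gamma\xi=C_1+1$. Lemmas 4.6 and 4.7 give

$$\frac d{dt}(Y_u+KY_d)+cD_u+D_d\le C(I+J+Y_u).$$

Taking $\eta$ small in (4.9), we arrive at

$$\frac d{dt}(Y_u+KY_d)\le CN^2Y_u .$$

By Lemma 4.2, $N^2$ is integrable in time. Gronwall's lemma therefore bounds $Y_u+KY_d$ on $[t_0,T)$. Since $\|\Delta d\|^2\le Y_d$ and $d$ is bounded, elliptic regularity gives (4.1).

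## 5. Construction of the solutions

### 5.1 Proof of Theorem 3.1

In the symmetric class the system is semilinear. To see this, write $v^\perp=(-v_2,v_1,0)$. Then

$$qd=b\,u^\perp,\qquad F=-\lambda(\nabla d)^T\mathbf h+b\,\big(c_1\mathbf h+(c_2+c_3|d|^2)\,b\,u^\perp\big)^\perp .$$

Moreover,
$$b(x)=\int_0^1(\partial_1d_2)(sx_1,x_2,x_3)\,ds,$$
so Minkowski's inequality gives $\|b\|_{H^k}\le C_k\|d\|_{H^{k+1}}$ for every $k\ge0$. Thus $b$ can be treated as a first derivative of $d$.

Put $S=-u\cdot\nabla d+\xi b\,u^\perp-\gamma\nabla_dW(d)$, so that (2.7) reads $\partial_td-\gamma\Delta d=S$. On bounded subsets of $X$, the Hölder inequality with exponents $6$ and $3$, followed by interpolation, gives

$$\|u\cdot\nabla u\|+\|F\|+\|S\|_{H^1}\le C\big(1+\|u\|_{H^2}+\|d\|_{H^3}\big)^{1/2}.$$

The corresponding bounds for differences hold as well. In the anchored case we subtract from $d$ the harmonic field $re_\theta$, and we note that $S=0$ on $\Gamma$.

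The Stokes and heat operators commute with rotations about the axis and with reflections in meridian planes. Hence they preserve symmetric pairs. Their maximal $L^2$ regularity and the contraction principle give a unique symmetric strong solution on a short time interval. For initial times in a bounded set, the length of this interval depends only on $\|u_0\|_{H^1}+\|d_0\|_{H^2}$. The usual bootstrap for semilinear parabolic systems, as for the Navier–Stokes equations [18], shows that the solution is smooth up to $\Gamma$ for positive times.

Suppose that the maximal existence time $T$ is finite. Section 4 applies with $t_0=T/2$ and gives (4.1). The solution can then be continued beyond $T$, a contradiction. ∎

### 5.2 Weak-strong uniqueness

From now on $\mathbb L$ and $W$ are given by (1.4) and (1.5). The next lemma is a version, for our domain and boundary conditions, of the theorem of Emmrich and Lasarzik [5].

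**Lemma 5.1.** *Let $(u,d)$ be a weak solution for which (3.2) holds at the time $s$. Let $(\tilde u,\tilde d)$ be a strong solution on $[s,T]$ with the same value at $s$. Then the two coincide on $[s,T]$.*

*Proof.* Set $U=u-\tilde u$, $B=d-\tilde d$, $w=\nabla_dW(d)$ and $\tilde w=\nabla_dW(\tilde d)$. Introduce the bilinear expression

$$\mathcal K(d,u)=-u\cdot\nabla d+\alpha(\nabla u)d-(1-\alpha)(\nabla u)^Td .$$

Then (1.3) reads $\partial_td=\gamma\mathbf h+\mathcal K(d,u)$. For a bounded solenoidal $\varphi\in W^{1,3}_0$, the elastic terms in (3.1), moved to the right side, add up to $\lambda\int\mathbf h\cdot\mathcal K(d,\varphi)$.

By interpolation, $d\in L^{10}((s,T)\times\Omega)$. Hence $w\in L^2(s,T;L^3)$, and $\frac d{dt}\int W(d)=\int w\cdot\partial_td$. Subtracting $\lambda$ times this identity from (3.2) gives

$$\Big[\tfrac12\|u\|^2+\tfrac\lambda2\|\nabla d\|^2\Big]_s^t\le\int_s^t\!\!\int\Big(f\cdot u-\mu|\nabla u|^2-\lambda\gamma\,\mathbf h\cdot\Delta d-\lambda\,w\cdot\mathcal K(d,u)\Big).$$

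The strong solution satisfies the same relation with equality.

Since $\tilde u\in L^2(s,T;W^{1,3}_0)$ and $\Delta\tilde d\in L^2(s,T;L^3)$, we may also compute

$$\frac d{dt}\int\big(u\cdot\tilde u+\lambda\nabla d:\nabla\tilde d\big)=\langle\partial_tu,\tilde u\rangle+\int\big(u\cdot\partial_t\tilde u-\lambda\,\partial_td\cdot\Delta\tilde d-\lambda\,\partial_t\tilde d\cdot\Delta d\big)$$

from the equations. Add the two energy relations and subtract the time integral of this one. The result is

$$\tfrac12\|U(t)\|^2+\tfrac\lambda2\|\nabla B(t)\|^2+\int_s^t\big(\mu\|\nabla U\|^2+\lambda\gamma\|\Delta B\|^2\big)\le\int_s^t\mathcal R ,$$

where

$$\begin{aligned}\mathcal R={}&-\int(U\cdot\nabla\tilde u)\cdot U+\lambda\gamma\int(w-\tilde w)\cdot\Delta B\\&+\lambda\int\big(\Delta\tilde d\cdot\mathcal K(B,U)-\Delta B\cdot\mathcal K(B,\tilde u)\big)-\lambda\int\big(w\cdot\mathcal K(d,U)-\tilde w\cdot\mathcal K(\tilde d,U)\big).\end{aligned}$$

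In the last integral the transport terms vanish, because $U$ is solenoidal. What remains of it is at most $C\int(1+|d|^3)|B||\nabla U|$. For the other terms we use

$$\|w-\tilde w\|\le C\|B\|_{H^1},\qquad\|\mathcal K(B,U)\|_{3/2}\le C\|B\|_{H^1}\|\nabla U\|,$$

$$\|\mathcal K(B,\tilde u)\|\le C\|\tilde u\|_{H^2}\|B\|_{H^1}.$$

Consequently

$$\mathcal R\le C\Theta\,\big(\|U\|+\|B\|_{H^1}\big)\big(\|\nabla U\|+\|\Delta B\|\big),$$

where $\Theta=1+\|\tilde u\|_{H^2}+\|\tilde d\|_{H^3}+\|d\|_9^3$ belongs to $L^2(s,T)$.

Finally, $\partial_tB=\gamma(\Delta B-w+\tilde w)+\mathcal K(d,U)+\mathcal K(B,\tilde u)$. It follows that

$$\frac d{dt}\|B\|^2\le C\|B\|_{H^1}\big(\|\Delta B\|+\|\nabla U\|+\|B\|_{H^1}\big).$$

Young's inequality and Gronwall's lemma give $U=0$ and $B=0$. ∎

### 5.3 Proof of Theorem 3.2

Part (i) follows from Theorem 3.1 and Lemma 5.1 with $s=0$.

For the existence statement in (ii), choose $(u_0^n,d_0^n)\in X$ converging to $(u_0,d_0)$ in $L^2\times H^1$. Such data are obtained by applying the Stokes and heat semigroups for a short time. Let $(u^n,d^n)$ be the solutions given by Theorem 3.1. They satisfy (3.2) with equality.

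As in [1, Section 4], the energy identity bounds them in the spaces that define weak solutions. It also bounds $\partial_tu^n$ in $L^2(0,T;V')$, where $V$ is the space of solenoidal fields in $W^{1,3}_0$. By the Aubin–Lions lemma, along a subsequence,

$$u^n\to u\ \text{ in }L^2(0,T;L^2),\qquad d^n\to d\ \text{ in }L^2(0,T;H^1)$$

for every $T$. Moreover $\nabla u^n$ and $\mathbf h^n$ converge weakly in $L^2$, and $(u^n,d^n)(t)$ converges weakly in $L^2\times H^1$ for every $t$.

Each nonlinear term is a product of strongly convergent factors and at most one weakly convergent factor. So the limit is symmetric and solves the equations. The energies converge at $s=0$ and, along a further subsequence, at almost every $s>0$. Lower semicontinuity at time $t$ then gives (3.2).

Now let $(u,d)$ be any symmetric weak solution. For almost every $s>0$, the pair $(u,d)(s)$ belongs to $X$ and (3.2) holds from $s$. Theorem 3.1 provides a global strong solution starting from $(u,d)(s)$, and by Lemma 5.1 it coincides with $(u,d)$ on $[s,\infty)$. Thus $(u,d)$ is smooth for $t>s$. Since $s$ can be taken arbitrarily small, the proof is complete. ∎
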